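\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{Dispersive estimates for the wave equation with potentials of optimal regularity and decay in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We show that the wave group $e^{it\sqrt{-\Delta+V}}$ in $\R^n$, $n\ge4$, obeys the dispersive estimates of the free group if the real potential $V$ decays like $\la x\ra^{-\delta}$, $\delta>2$, and has $\max\{0,\frac{n-5}{2}\}$ derivatives of symbol type. In particular, no regularity is needed when $n=4,5$. This proves a conjecture of Cardoso and Vodev with fewer derivatives than the conjectured $\frac{n-3}{2}$. Counterexamples show that both the regularity and the decay are optimal.

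\section{Introduction and statement of results}

Denote by $G_0$ the self-adjoint operator $-\Delta$ on $L^2(\R^n)$. For $\varphi\in C_0^\infty((0,+\infty))$ the stationary phase method gives
$$\left\|e^{it\sqrt{G_0}}\varphi(h\sqrt{G_0})\right\|_{L^1\to L^\infty}\le Ch^{-n}\la t/h\ra^{-\frac{n-1}{2}},\quad h>0,\ t\in\R,\eqno{(1.1)}$$
and the usual dispersive estimates for the free wave equation are obtained by summing over dyadic $h$. We ask how much decay and smoothness a real-valued potential $V$ must have for these estimates to survive when $G_0$ is replaced by $G=G_0+V$.

For $n=2,3$ decay alone is enough (see \cite{CCV}, \cite{DP}, \cite{GV}). For $n\ge4$, Schwartz potentials were treated by Beals \cite{B}. Assuming only
$$V(x)=O(\la x\ra^{-\delta}),\quad\delta>\frac{n+1}{2},\eqno{(1.2)}$$
Moulin \cite{M} settled the low frequencies and Vodev \cite{V} the intermediate ones, but at high frequencies the estimates of \cite{V} lose $\frac{n-3}{2}$ derivatives. Estimates without loss follow from the $L^p$ boundedness of the wave operators (\cite{Y}, \cite{FY}; see \cite{CMY} for a recent account). The hypotheses there are $\delta>n+2$ and a Fourier condition which costs slightly more than $\frac{n-3}{2}$ derivatives. That route cannot go below $\frac{n-3}{2}$ derivatives: for less regular potentials, both the Schr\"odinger dispersive estimate \cite{GoV} and the $L^\infty$ boundedness of the wave operators \cite{EGG} may fail. For the Schr\"odinger group the value $\frac{n-3}{2}$ is attained when $n=5,7$ \cite{EG}.

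The result closest to ours is due to Cardoso and Vodev \cite{CV}. They removed the loss for $4\le n\le7$ and $V\in C^{\frac{n-3}{2}}$, when $V$ and its derivatives satisfy (1.2). They left the case $n\ge8$ open, and suggested that $\frac{n-3}{2}$ is the threshold for the wave equation too. To state their conjecture, let ${\cal V}^k_\delta$, $k\ge0$, be the set of all $V$ such that
$$\|V\|_{C^k(|x|\le4)}+\sup_{R\ge1}R^\delta\|V(R\,\cdot)\|_{C^k(1\le|x|\le4)}<+\infty.$$
Here $C^k$ is the H\"older space if $k$ is not an integer, and $C^0$ stands for $L^\infty$. For integer $k$ this means $\partial^\alpha V=O(\la x\ra^{-\delta-|\alpha|})$, $|\alpha|\le k$. For every $k$ this class contains the one with the same name in \cite{CV}. The conjecture says that in all dimensions it is enough to have (1.2) and $V\in{\cal V}_{\delta'}^{\frac{n-3}{2}}$ with $\delta'>2$, and that probably (1.2) can be dropped.

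We prove the stronger form of the conjecture, and find that the true threshold is lower. Our only assumption is
$$V\in{\cal V}^s_\delta,\qquad s=\max\left\{0,\frac{n-5}{2}\right\},\quad\delta>2.\eqno{(1.3)}$$
Let $\chi_a\in C^\infty(\R)$ vanish for $\lambda\le a$ and equal $1$ for $\lambda\ge a+1$, and let $P_{ac}$ be the projection onto the absolutely continuous subspace of $G$. We say that zero is neither an eigenvalue nor a resonance if $Gu=0$ has no non-trivial solution $u=O(\la x\ra^{2-n})$.

\begin{Theorem} Let $n\ge4$ and let $V$ be real-valued and satisfy (1.3). Let $a>0$, $0<\epsilon\ll1$, $2\le p<+\infty$, $1/p+1/p'=1$ and $\alpha=1-2/p$. Then, for $t\ne0$,
$$\left\|e^{it\sqrt G}(\sqrt G)^{-\frac{n+1}{2}-\epsilon}\chi_a(\sqrt G)\right\|_{L^1\to L^\infty}\le C|t|^{-\frac{n-1}{2}},\eqno{(1.4)}$$
$$\left\|e^{it\sqrt G}(\sqrt G)^{-\frac{\alpha(n+1)}{2}}\chi_a(\sqrt G)\right\|_{L^{p'}\to L^p}\le C|t|^{-\frac{\alpha(n-1)}{2}}.\eqno{(1.5)}$$
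If zero is neither an eigenvalue nor a resonance of $G$, then also
$$\left\|e^{it\sqrt G}(\sqrt G)^{-\frac{n+1}{2}+\epsilon}\la G\ra^{-\epsilon}P_{ac}\right\|_{L^1\to L^\infty}\le C|t|^{-\frac{n-1}{2}},\eqno{(1.6)}$$
$$\left\|e^{it\sqrt G}(\sqrt G)^{-\frac{n+1}{2}}\la G\ra^{-\epsilon}P_{ac}\right\|_{L^1\to L^\infty}\le C|t|^{-\frac{n-1}{2}}\log(2+|t|),\eqno{(1.7)}$$
$$\left\|e^{it\sqrt G}(\sqrt G)^{-\frac{\alpha(n+1)}{2}}P_{ac}\right\|_{L^{p'}\to L^p}\le C|t|^{-\frac{\alpha(n-1)}{2}}.\eqno{(1.8)}$$
\end{Theorem}

Neither exponent in (1.3) can be lowered.

\begin{Theorem} (a) Let $n\ge6$ and $0\le k<\frac{n-5}{2}$. There is a real $V\in C_0^k(\R^n)$ for which (1.4) fails for every $a>0$ and every small $\epsilon>0$.

(b) Let $n\ge4$. There is a real $V\in\bigcap_k{\cal V}^k_2$ such that zero is neither an eigenvalue nor a resonance of $G$, and (1.6) fails for every small $\epsilon>0$.
\end{Theorem}

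\noindent
{\bf Remark.} The potentials in the theorem of \cite{CV} satisfy (1.3), since they lie in ${\cal V}^s_{\delta-s}$ and $\delta-s>2$. For $n=4,5$ the condition (1.3) reads simply $V=O(\la x\ra^{-2-0})$. The obstruction in (b) is at low frequencies. We do not study whether, at high frequencies alone, extra smoothness can make up for slower decay.\\

The proof of Theorem 1.1 does not estimate the terms of the Born series one at a time, which is what restricts the dimension in \cite{CV} and \cite{EG}. We add the dyadic pieces of $V$ successively. Each increment of the resolvent is a single oscillatory integral with phase $|z-x|+|z-y|$, like the first Born term of \cite{CV}, whose amplitude is made of the potential and two exact solutions. In Section 4 we show that these solutions, divided by their phases, are as regular as $V$ in an $L^2$ sense. The vector fields used there are a stationary counterpart of those of Klainerman \cite{Kl}, in the spirit of the module regularity of \cite{HMV}. In Section 5 we estimate the integral. Integration in the frequency confines it to a thin shell around an ellipsoid, and this saves one derivative compared with the Schr\"odinger equation. Low and intermediate frequencies are handled in Section 3 by a Wiener-type argument, as in \cite{BG}. Theorem 1.2 is proved in Section 6. Part (a) uses oscillating potentials like those of \cite{GoV} and \cite{EGG}, and part (b) rests on a phenomenon known for heat kernels \cite{DS}.

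\section{Reduction to semi-classical dispersive estimates}

We put $m=\frac{n-1}{2}$ and $I=(1/4,4)$, and we may assume $2<\delta<3$. The letters $h,L,M,T,\mu,\rho,\sigma$ denote integer powers of $2$. Constants in $\les$ and $\sim$ do not depend on them, nor on $t,x,y$ or $\lambda\in I$.

\begin{Theorem} Assume (1.3), and let $\varphi$ range over a bounded subset of $C_0^\infty(I)$. For every $h_0>0$ we have
$$\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}\les h^{-n}\la t/h\ra^{-m},\quad h\le h_0,\ t\in\R.\eqno{(2.1)}$$
If zero is neither an eigenvalue nor a resonance, (2.1) holds uniformly for all $h$.
\end{Theorem}

Let us deduce Theorem 1.1. Decompose each multiplier dyadically, and note that the right-hand side of (2.1) is $\sim h^{-\frac{n+1}{2}}(h+|t|)^{-m}$. Then (1.4), (1.6) and (1.7) follow by summation in $h$.

For (1.5) and (1.8), let $\Delta_\mu$ be the usual Littlewood--Paley operators. We claim that
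$$\|\Delta_\mu\varphi(h\sqrt G)\|_{L^2\to L^2}\les\omega(h\mu),\qquad\omega(\lambda)=\min\{\lambda,\lambda^{-1}\}.\eqno{(2.2)}$$
Let $g=\varphi(h\sqrt G)f$ with $\|f\|_2=1$. By (2.1) for $|\varphi|^2$ at $t=0$, we have $\|g\|_\infty\les h^{-n/2}$. Treating $|x|\le h$ and $|x|\ge h$ separately, we get $\int|V||g|^2\les h^{-2}$, and hence $\|\nabla g\|_2\les h^{-1}$. This gives (2.2) for $h\mu\ge1$. For $h\mu\le1$, write $\varphi(h\sqrt G)=h^2G\varphi_1(h\sqrt G)$ and use $|\la Gu,v\ra|\les\|\nabla u\|_2\|\nabla v\|_2$, which follows from Hardy's inequality. Interpolating between (2.1) and (2.2), we obtain
$$h^{\frac{\alpha(n+1)}{2}}\left\|\Delta_\mu e^{it\sqrt G}\varphi(h\sqrt G)\Delta_{\mu'}\right\|_{L^{p'}\to L^p}\les|t|^{-\alpha m}\big(\omega(h\mu)\omega(h\mu')\big)^{1-\alpha}.$$
Since $\alpha<1$, Schur's test and the inequality $\sum_\mu\|\Delta_\mu f\|_{p'}^2\les\|f\|_{p'}^2$ yield (1.5) and (1.8).\\

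To prove Theorem 2.1 we rescale. Put $V^h(z)=h^2V(hz)$, and let $R_0^\pm(\lambda)=(G_0-\lambda^2\mp i0)^{-1}$ and ${\cal H}^\pm=\la z\ra^{\mp3/4}L^2$. We use the following facts from \cite{A} and \cite{K}. The operators $R_0^\pm(\lambda):{\cal H}^+\to{\cal H}^-$ are bounded uniformly on $I$. A real potential which is $O(\la z\ra^{-2})$ produces no positive eigenvalues and no singular continuous spectrum. The operators $1+V^hR_0^\pm(\lambda)$ are invertible on ${\cal H}^+$, and Stone's formula holds with $R^\pm=R_0^\pm(1+V^hR_0^\pm)^{-1}$. Thus (2.1) follows from
$$\left\|\int e^{-it\lambda}\varphi(\lambda)\left(R^+(\lambda)-R^-(\lambda)\right)d\lambda\right\|_{L^1\to L^\infty}\les\la t\ra^{-m}.\eqno{(2.3)}$$

The kernel of $R_0^+$ is $e^{i\lambda d}a(\lambda,d)$, where $d=|z-z'|$ and
$$|\partial_\lambda^j(d\partial_d)^ka|\les d^{-m}+d^{2-n}.\eqno{(2.4)}$$
Let $\phi\in C_0^\infty((-1,1))$ be real and equal to $1$ near $0$. Write $R_0^\pm=N+F^\pm$, where $N$ has the kernel $\phi(d)\,{\rm Re}(e^{i\lambda d}a)$. Since the kernel of ${\rm Im}\,R_0^+$ is smooth,
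$$F^+(z,z')=e^{i\lambda d}a_0(\lambda,d),\qquad|\partial_\lambda^j(d\partial_d)^ka_0|\les\la d\ra^{-m}.\eqno{(2.5)}$$

By a dyadic partition of unity, $V^h=\sum_LV_L$ with $V_L$ supported in $L/2\le|z|\le2L$. By (1.3), $\|L^2V_L(L\,\cdot)\|_{C^s}\les\eps_L$, where
$$\eps_L=\min\{(hL)^2,(hL)^{2-\delta}\},\qquad\sum_L\eps_L\les1.$$
If $s>0$, a Littlewood--Paley decomposition followed by a cut-off gives $V_L=\sum_{\mu\ge1}V_{L,\mu}$, with $V_{L,\mu}$ supported in $L/4\le|z|\le4L$ and
$$|\partial^\alpha V_{L,\mu}|\les\eps_LL^{-2}\mu^{-s}(\mu/L)^{|\alpha|}\quad\mbox{for all }\alpha.\eqno{(2.6)}$$
Fix a large $L_0$, independent of $h$, and set
$$W_L=\sum_{L_0\le M\le L}V_M,\qquad W=\sum_{M\ge L_0}V_M,\qquad U=V^h-W.$$
The norms of $W_L,W:{\cal H}^-\to{\cal H}^+$ are $O(L_0^{-1/2})$. So a Neumann series defines
$$u_L(\lambda,\cdot,y)=(1+R_0^+(\lambda)W_L)^{-1}F^+(\cdot,y)\in{\cal H}^-.$$
The heart of the paper is the following estimate, proved in Sections 4 and 5.

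\begin{Theorem} If $L_0$ is large enough, then for $L\ge L_0$ the function
$$K_L(\lambda,x,y)=\int V_L(z)\,u_L(\lambda,z,x)\,u_{L/2}(\lambda,z,y)\,dz$$
satisfies, for $\varphi\in C_0^\infty(I)$ and all $h,x,y,t$,
$$\left|\int e^{-it\lambda}\varphi(\lambda)K_L(\lambda,x,y)\,d\lambda\right|\les\eps_L\la t\ra^{-m}.\eqno{(2.7)}$$
\end{Theorem}

\section{Proof of Theorem 2.1}

For an operator-valued function $f$ on $I$, write $f=O_{\cal A}(c)$ if
$$\|\widehat{\varphi f}(t)\|\le C_\varphi\,c\,\la t\ra^{-m}\quad\mbox{for every }\varphi\in C_0^\infty(I).$$
Since $m>1$, the function $\la t\ra^{-m}$ dominates its own convolution square. Hence such bounds are multiplicative, and $(1+f)^{-1}=O_{\cal A}(1)$ on a given compact subset of $I$ if $c$ is small. Smooth functions are $O_{\cal A}$ of their $C^n$ norm. In particular, it is enough to prove (2.3) for each fixed $\varphi$.

Let $R_W^\pm=R_0^\pm(1+WR_0^\pm)^{-1}$. The operator $Q=(1+WN)^{-1}$ and its transpose $Q^t$ are smooth in $\lambda$ on every $L^p$, and $Q-1=O_{\cal A}(\|W\|_\infty)$. Insert $R_0^\pm=N+F^\pm$ in the Neumann series of $R_W^\pm$, and locate the first and the last factor $F^\pm$ in each term. This gives
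$$R_W^\pm=NQ+Q^t{\cal F}^\pm Q,\qquad{\cal F}^\pm=F^\pm-F^\pm W(1+R_0^\pm W)^{-1}F^\pm.\eqno{(3.1)}$$
We also have
$$W_L(1+R_0^+W_L)^{-1}-W_{L/2}(1+R_0^+W_{L/2})^{-1}=(1+W_LR_0^+)^{-1}V_L(1+R_0^+W_{L/2})^{-1}.$$
Since $R_0^+$ and $F^+$ have symmetric kernels, the kernel of ${\cal F}^+$ is $F^+-\sum_{L\ge L_0}K_L$. That of ${\cal F}^-$ is its complex conjugate. By (2.5), the Fourier transform of $\varphi F^+$ is $O(\la d\ra^{-m}\la t-d\ra^{-m})=O(\la t\ra^{-m})$. Therefore Theorem 2.2 gives
$${\cal F}^\pm=O_{\cal A}(1):L^1\to L^\infty.\eqno{(3.2)}$$

Put $S=UR_W^-$. Since $1+V^hR_0^\pm=(1+UR_W^\pm)(1+WR_0^\pm)$, the operators $1+UR_W^\pm$ are invertible on ${\cal H}^+$, and
$$R^+-R^-=\left((1+S)^{-1}\right)^*Q^t({\cal F}^+-{\cal F}^-)Q\,(1+S)^{-1}.$$
So (2.3) will follow once we show that
$$(1+S)^{-1}=O_{\cal A}(1):L^1\to L^1.\eqno{(3.3)}$$
The function $U$ is supported in $|z|\le2L_0$. By (3.1) and (3.2),
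$$S=O_{\cal A}\Big(\sup_y\int|U(z)||z-y|^{2-n}dz\Big):L^1\to L^1.$$
This supremum is bounded uniformly in $h$, because the same quantity for $V^h$ does not depend on $h$. We consider three cases.

Case 1. $h$ is small. Then $|U|\les h^2$, so $S=O_{\cal A}(h^2)$ and (3.3) follows.

Case 2. $h$ is large and zero is neither an eigenvalue nor a resonance. The operator $G_0^{-1}V$ is compact on $L^\infty$. Iterating the equation $u=-G_0^{-1}Vu$ shows that its bounded solutions are $O(\la x\ra^{2-n})$, hence zero. By duality $1+VG_0^{-1}$ is invertible on $L^1$. By scaling so is $1+V^hG_0^{-1}$, with the same norm of the inverse. Now write
$$S-V^hG_0^{-1}=UQ^t{\cal F}^-Q+UN(Q-1)+U(N-G_0^{-1})-WG_0^{-1}.$$
We have $|V^h|\les h^{2-\delta}|z|^{-\delta}$, and the kernel of $N-G_0^{-1}$ is $O(d^{3-n})$ together with its $\lambda$-derivatives. As $2<\delta<3$, each of the four terms is $O_{\cal A}(h^{2-\delta})$ on $L^1$, and (3.3) follows.

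Case 3. $h$ is one of the finitely many remaining values. By (3.1), $S$ maps $L^1\cap L^p$ into $L^q(|z|\le2L_0)$ if $0\le1/p-1/q<2/n$. Hence $S^n$ maps $L^1$ into $L^2(|z|\le2L_0)$. The latter space is preserved by the inverse of $1+S$ on ${\cal H}^+$. Thus $\sum_{j<n}(-S)^j+(1+S)^{-1}(-S)^n$ is a bounded inverse of $1+S(\lambda)$ on $L^1$, for each $\lambda\in I$. Now (3.3) follows from Lemma A.2 of the appendix.
\eproof

\section{Study of the functions $u_L$}

Fix $L\ge L_0$ and $y\in\R^n$. Put $\Omega=\{|z|\le8L\}$, $r=|z-y|$ and $\vartheta=\min\{1,L/|y|\}$. For a function $v(\lambda,z)$ and a set $E\subset\Omega$, define
$$\|v\|_{{\cal M}(E)}=\sup_{\lambda\in I}\ \sup_{z_0\in\R^n,\,w>0}w^{-1/2}\|v(\lambda,\cdot)\|_{L^2(E\cap B(z_0,w))}.$$
In this section $\|\cdot\|_2$ also includes the supremum over $\lambda\in I$. We use the vector fields
$$Z_0=\partial_\lambda,\qquad Z_j=\vartheta r\,\partial_{z_j},\quad1\le j\le n,$$
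acting on distributions in $z\ne y$. We write $Z^\alpha$ for any product of $|\alpha|$ of them. By (2.5), the function $v^0=e^{-i\lambda r}F^+(z,y)$ satisfies $Z^\alpha v^0=O(\la r\ra^{-m})$, and hence
$$\|Z^\alpha v^0\|_{{\cal M}(\Omega)}\les\vartheta^m.\eqno{(4.1)}$$

We will often use the following inequality. Suppose that $\sigma\ge1$ and $\|Z^\alpha v\|_{{\cal M}(E)}\le\sigma^{|\alpha|}$ for $|\alpha|\le4n$. Suppose also that $E$ contains a ball of centre $z_0$ and radius $\sim\ell$ on which $\vartheta r\sim\ell$. Then
$$\|Z^\alpha v\|_{L^2(E\cap B(z_0,w))}\les\sigma^{|\alpha|}w^{1/2}\min\{1,w\sigma/\ell\}^m,\quad|\alpha|\le3n.\eqno{(4.2)}$$
Indeed, only $w\ll\ell/\sigma$ is at issue, and the Sobolev embedding on a ball of radius $\sim\ell/\sigma$ gives $|Z^\alpha v|\les\sigma^{|\alpha|}(\sigma/\ell)^m$ there.

The aim of this section is the following decomposition on $\Omega_*=\{L/8\le|z|\le8L\}$.

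\begin{prop} Let $u$ be $u_L(\lambda,z,y)$ or $u_{L/2}(\lambda,z,y)$. Then $e^{-i\lambda r}u=v^0+\sum_{1\le\rho\le L}v_\rho$, where
$$\|Z^\alpha v_\rho\|_{{\cal M}(\Omega_*)}\les\vartheta^m\gamma_\rho\,\rho^{|\alpha|-s-1},\quad|\alpha|\le4n,\qquad\sum_\rho\gamma_\rho\les1.\eqno{(4.3)}$$
For $\rho=L$ this bound is asserted only when $Z^\alpha$ is a power of $\partial_\lambda$. If $|y|\ge L/16$, one can take $\gamma_\rho=\rho/L$.
\end{prop}

The conjugated resolvent $\widetilde R=e^{-i\lambda r}R_0^+(\lambda)e^{i\lambda r}$ has the kernel $e^{i\lambda\Phi}a(\lambda,d)$, where
$$\Phi=d+r'-r,\qquad r'=|z'-y|.$$
Let $T_0$ be the least power of $2$ which is $\ge\max\{L_0,\min\{|y|,L\}\}$. From now on $T_0\le T\le L$, so that either $T=L$ or $|y|\le T$. Put $\Omega_T=\{10T\le|z|\le8L\}$, which is empty if $T=L$.

\begin{lemma} Let $1\le M\le T$ and let $g(\lambda,z)$ be supported in $|z|\le4M$. Then
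$$\|Z^\alpha\widetilde Rg\|_{{\cal M}(\Omega)}\les M^{1/2}\sum_{|\beta|\le|\alpha|}\|Z^\beta g\|_2,\eqno{(4.4)}$$
$$\|\partial_\lambda^j\widetilde Rg\|_{{\cal M}(\Omega)}+\max_{|\alpha|=j}\|Z^\alpha\widetilde Rg\|_{{\cal M}(\Omega_T)}\les M^{1/2}\sum_{i\le j}T^{j-i}\|\partial_\lambda^ig\|_2.\eqno{(4.5)}$$
\end{lemma}

{\it Proof.} Put $\omega=(z-y)/r$, $\omega'=(z'-y)/r'$, $\xi=(z-z')/d$ and $\Sigma=d+r+r'$. From $r\omega=r'\omega'+d\xi$ we get
$$\Phi=\frac{dr'}{\Sigma}|\xi-\omega'|^2,\qquad r\nabla_z\Phi=r'(\xi-\omega')-\Phi\xi,\qquad\nabla_{z'}\Phi=\omega'-\xi.\eqno{(4.6)}$$
Hence the field $Y=\frac{dr'}{\Sigma}(\xi-\omega')\cdot\nabla_{z'}$ satisfies $Y\Phi=-\Phi$, and the fields
$$X_0=\partial_\lambda+\lambda^{-1}Y,\qquad X_j=\vartheta\left(r\partial_{z_j}+r'\partial_{z'_j}-\xi_jY\right)$$
annihilate the phase $\lambda\Phi$.

Let ${\cal P}$ be the algebra of polynomials in $\lambda^{\pm1}$, $\vartheta$, $r/\Sigma$, $r'/\Sigma$, $d/(\vartheta\Sigma)$ and the components of $\omega,\omega',\xi$. The function $d/(\vartheta\Sigma)$ is bounded on $\Omega\times\Omega$, because $\Sigma\ge|y|/2$ there if $|y|\ge16L$. So all elements of ${\cal P}$ are admissible in the sense of Lemma A.1 of the appendix.

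Each $X_j$, $0\le j\le n$, maps the components of $z-y$, $z'-y$ and $z-z'$ into $r{\cal P}$, $r'{\cal P}$ and $d{\cal P}$, respectively. For the last of these, use $r-r'=d-\Phi\in d{\cal P}$. Consequently $X_j{\cal P}\subset{\cal P}$, and $X_ja\in{\cal P}\,\partial_\lambda a+{\cal P}\,d\partial_da$. Moreover $X_j=Z_j+Y_j$, where $Y_j$ is a combination of the fields $\vartheta r'\partial_{z'_k}$ with coefficients in ${\cal P}$. Also ${\rm div}_{z'}Y_j\in{\cal P}$, since $\nabla_{z'}r'$ and $\nabla_{z'}(dr'/\Sigma)$ have components in ${\cal P}$ and $\frac{dr'}{\Sigma}\partial_{z'_k}$ preserves ${\cal P}$. For $b\in{\cal P}$, integration by parts in $z'$ now gives
$$Z_j\int e^{i\lambda\Phi}a\,b\,g\,dz'=\int e^{i\lambda\Phi}\left(X_j+{\rm div}_{z'}Y_j\right)(a\,b\,g)\,dz'.$$
The singularities at $d=0$ and $r'=0$ contribute nothing. To see this, insert $(1-\phi(d/\epsilon))(1-\phi(r'/\epsilon))$, whose $X_j$-derivatives are bounded uniformly in $\epsilon$, and let $\epsilon\to0$. By iteration, $Z^\alpha\widetilde Rg$ is a finite sum of terms
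$$\int e^{i\lambda\Phi}\,a_*\,b\,Z^\beta g\,dz',\qquad|\beta|\le|\alpha|,\quad b\in{\cal P},$$
with $a_*$ satisfying (2.4). Lemma A.1 gives (4.4).

To prove (4.5) we differentiate the kernel directly. We have $d\les T$ if $T=L$, and $r'\les T$ if $|y|\le T$. So $\Phi/T$ is admissible by (4.6), which bounds the first term. If $z\in\Omega_T$, then $r'\les T$ and $r\sim d$. The fields $r\partial_{z_j}$ kill $r'$ and preserve the algebra generated by ${\cal P}$ and $r/d$, whose elements are admissible there. By (4.6), $\Phi$ and the components of $r\nabla_z\Phi$ lie in $r'{\cal P}$. Hence each derivative of the kernel costs at most a factor $T$, and Lemma A.1 applies again.
\eproof

For $1\le\rho<T$ put
$$|v|_\rho=\max_{|\alpha|\le4n}\rho^{-|\alpha|}\|Z^\alpha v\|_{{\cal M}(\Omega)}.$$
Define $|v|_T$ in the same way, except that $\Omega$ is replaced by $\Omega_T$ whenever $Z^\alpha$ is not a power of $\partial_\lambda$. Let ${\cal X}_T$ be the Banach space of all sums $v=\sum_{1\le\rho\le T}v_\rho$, normed by the infimum of $\max_\rho\rho^s|v_\rho|_\rho$ over all such decompositions. If $s=0$, only the term $\rho=T$ is allowed. By (4.1), $\|v^0\|_{{\cal X}_T}\les\vartheta^m$.

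\begin{lemma} Let $L_0\le M\le T$ and $P=\max\{M,T_0\}$. Then
$$\|\widetilde RV_Mv\|_{{\cal X}_T}\les\eps_MM^{-1}\|v\|_{{\cal X}_T},\qquad\|\widetilde RV_Mv^0\|_{{\cal X}_T}\les\eps_MP^{-1}\vartheta^m.\eqno{(4.7)}$$
\end{lemma}

{\it Proof.} On $|z|\le4M$ we have $\vartheta r\le5P$. If $P\gg M$, then $\vartheta r\sim P$ on $|z|\le P/4$, so (4.2) is available with $z_0=0$, $\ell=P$ and $w=4M$.

Let first $s=0$. Then (4.7) follows from (4.5) and the bounds $|V_M|\les\eps_MM^{-2}$ and $\|\partial_\lambda^jv^0\|_{L^2(|z|\le4M)}\les\vartheta^mM^{1/2}(M/P)^m$.

Let now $s>0$ and $v=\sum v_\sigma$ with $|v_\sigma|_\sigma\le\sigma^{-s}$. To the product $V_{M,\mu}v_\sigma$ we assign the index
$$\rho=\min\{T,\max\{\sigma,\mu P/M\}\},$$
which is at least $\max\{\sigma,P/M\}$. We claim that
$$\|Z^\alpha v_\sigma\|_{L^2(|z|\le4M)}\les\rho^{|\alpha|}M^{1/2}\min\{1,\sigma M/P\}^m|v_\sigma|_\sigma,\quad|\alpha|\le4n,$$
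where only powers of $\partial_\lambda$ are meant if $\sigma=T$. This is trivial unless $\sigma M\ll P$. In that case it is (4.2) for $|\alpha|\le3n$, while for larger $|\alpha|$ we use $(\sigma/\rho)^{|\alpha|}\le(\sigma M/P)^m$.

By (2.6), $|Z^\alpha V_{M,\mu}|\les\eps_MM^{-2}\mu^{-s}(\mu P/M)^{|\alpha|}$. Apply the Leibniz rule, and then (4.4) if $\rho<T$ or (4.5) if $\rho=T$. We obtain
$$|\widetilde RV_{M,\mu}v_\sigma|_\rho\les\eps_MM^{-1}\mu^{-s}\min\{1,\sigma M/P\}^m|v_\sigma|_\sigma.\eqno{(4.8)}$$
Now sum over the pairs $(\mu,\sigma)$ with a given index $\rho$. They satisfy $\sigma=\rho$ or $\mu\ge\rho M/P$. Since $0<s<m$,
$$\sum_\mu\mu^{-s}\rho^{-s}+\sum_{\mu\ge\rho M/P}\mu^{-s}\sum_\sigma\sigma^{-s}\min\{1,\sigma M/P\}^m\les\rho^{-s}+(\rho M/P)^{-s}(M/P)^s\les\rho^{-s}.$$
This proves the first bound. For $v^0$ only $\sigma=1$ occurs, and $\mu\ge\rho M/P$. So (4.8) sums to $\eps_MM^{-1}\rho^{-s}(M/P)^{m-s}\vartheta^m$, and $m-s\ge1$.
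\eproof

{\it Proof of Proposition 4.1.} It suffices to treat $u_L$, since $V_L$ may be replaced by $0$. By (4.7), $\widetilde RW_T$ and $\widetilde RW_{T/2}$ have norm $O(L_0^{-1})$ on ${\cal X}_T$. We fix $L_0$ so that these norms are at most $1/2$. On $\Omega$ we have
$$v^{(T)}:=e^{-i\lambda r}u_T=(1+\widetilde RW_T)^{-1}v^0.$$
Therefore $v^{(L)}=v^0+\sum_{T_0\le T\le L}f_T$, where
$$f_{T_0}=-(1+\widetilde RW_{T_0})^{-1}\widetilde RW_{T_0}v^0,\qquad f_T=-(1+\widetilde RW_T)^{-1}\widetilde RV_T(1+\widetilde RW_{T/2})^{-1}v^0\quad(T>T_0).$$
By (4.7), $\|f_T\|_{{\cal X}_T}\les\vartheta^mc_T/T$, with $c_{T_0}=1$ and $c_T=\eps_T$ for $T>T_0$. Decompose each $f_T$ accordingly, and let $v_\rho$ be the sum of the pieces of index $\rho$, with one exception. If $T\le L/80$, then $\Omega_*\subset\Omega_T$, so all derivatives of the last piece of $f_T$ are controlled on $\Omega_*$. If $T>L/80$, we move that piece to $v_L$. This gives (4.3) with $\gamma_\rho=\sum_{T\ge\rho}c_T\rho/T$ for $\rho<L$, and $\gamma_L=1$. If $|y|\ge L/16$, then all $T$ are $\sim L$, and $\gamma_\rho\les\rho/L$.
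\eproof

\section{Study of the kernels $K_L$}

In this section we prove Theorem 2.2. Put $\psi(z)=|z-x|+|z-y|$, and let $[x,y]$ be the segment joining $x$ and $y$. Fix a small $c>0$. Take a Whitney partition of unity $\{\chi_B\}$ on $L/4\le|z|\le4L$, subordinate to the halves of boundedly overlapping balls $B=B(z_B,w)$. The centres lie in this annulus, and
$$w=c\min\{L,1+{\rm dist}(z_B,[x,y])\},\qquad|\partial^\alpha\chi_B|\les w^{-|\alpha|}.$$
For a given ball, rename $x,y$ as $y_1,y_2$ so that the numbers $r_j=1+|z_B-y_j|$ satisfy $r_1\le r_2$. Put
$$\ell_j=\min\{r_j,L\},\qquad\vartheta_j=\min\{1,L/|y_j|\}\sim\ell_j/r_j,\qquad\Theta=w/r_1\le1.$$
We have $c\le w\le c\ell_1$. The balls with $w\sim w_0$ and $\ell_1\sim\ell_0$ lie within $O(\ell_0)$ of $x$, $y$ or $0$. Unless $w_0\sim L$, they also lie within $O(w_0)$ of $[x,y]$. Hence
$$\#\{B:\ w\sim w_0,\ \ell_1\sim\ell_0\}\les\ell_0/w_0.\eqno{(5.1)}$$

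Call $B$ {\it outer} if ${\rm dist}(z_B,[x,y])\ge1$. In the triangle $xz_By$, the bisector issuing from $z_B$ has length
$$\frac{|z_B-x||z_B-y|}{|z_B-x|+|z_B-y|}\,|\nabla\psi(z_B)|\le r_1|\nabla\psi(z_B)|.$$
So $|\nabla\psi(z_B)|\ge\Theta/(2c)$ for an outer ball. On such a ball, $|\partial^\alpha\psi|\les r_1^{1-|\alpha|}$ for $|\alpha|\ge1$. Choose the $z_1$-axis along $\nabla\psi(z_B)$. If $c$ is small, then on $B$
$$\partial_{z_1}\psi\ge\Theta,\qquad\left|\partial^\alpha(1/\partial_{z_1}\psi)\right|\les\Theta^{-1}w^{-|\alpha|}.\eqno{(5.2)}$$

Apply Proposition 4.1 at both points. Let $g_j$ be one of the pieces attached to $y_j$, with index $\rho_j$ and coefficient $\gamma_j$. The free piece $v^0$ is counted with $\rho_j=\gamma_j=1$. The integral in (2.7) is the sum, over all balls and all pairs of pieces, of
$${\cal I}(t)=\int\!\!\int e^{i\lambda(\psi(z)-t)}\varphi(\lambda)\chi_BV_L\,g_1g_2\,dz\,d\lambda.$$
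Put
$$\tau_j=\max\{\rho_j,\ell_j/w\},\qquad\kappa_j=\tau_j/\ell_j\ge1/w,\qquad A_j=w^{1/2}\vartheta_j^m\gamma_j\rho_j^{-s-1}(\rho_j/\tau_j)^m.$$
If $B$ is outer and $\rho_j<L$, then (4.1)--(4.3) give
$$\|\partial_\lambda^i\partial_z^\alpha g_j\|_{L^2(B)}\les A_j\rho_j^i\kappa_j^{|\alpha|},\quad i+|\alpha|\le3n.\eqno{(5.3)}$$
In the other cases (5.3) still holds for $\alpha=0$. Indeed, (4.2) applies if $\rho_j<L$ and $r_j\ge2$, and otherwise $\tau_j\sim\rho_j$.

\begin{lemma} With $\rho=\max\{\rho_1,\rho_2\}$ and $\kappa=\max\{\kappa_1,\kappa_2\}$, we have
$$|{\cal I}(t)|\les\frac{\eps_LA_1A_2}{L^2}\min\left\{1,\frac{r_2+\rho}{\la t\ra}\right\}^n\min\left\{1,\frac{\kappa}{\Theta}\right\}^s\min\left\{1,\frac{(\rho_1\rho_2\kappa_1\kappa_2)^{1/2}}{\Theta}\right\}.\eqno{(5.4)}$$
\end{lemma}

{\it Proof.} If $|t|>r_2+\rho$, integrate the factor $e^{-it\lambda}$ by parts $n$ times. A derivative falling on $g_j$ costs $\rho_j$. A derivative falling on $e^{i\lambda\psi}$ produces $r_2$ times the function $\psi/r_2$. This function is bounded on $B$, and on an outer ball it can be absorbed into $\chi_B$. We thus gain the first minimum in (5.4), and are left with integrals of the same form.

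If $B$ is not outer, then $w\sim1$ and $\kappa_1,\kappa_2\gtrsim1$. If $\rho_j=L$ for some $j$, then $\kappa\ge1$ and $\rho_1\rho_2\kappa_1\kappa_2\ge L/w\ge1$. In both cases the last two minima are $\sim1$, and the Cauchy--Schwarz inequality ends the proof. So assume that $B$ is outer and $\rho<L$.

If $s>0$, replace $V_L$ by $\sum_\mu V_{L,\mu}$. When $\max\{\kappa,\mu/L\}<\Theta$, integrate by parts $n$ times in $z_1$. By (2.6), (5.2) and (5.3), each step gains $\max\{\kappa,\mu/L\}/\Theta$. Since $\kappa\ge1/L$ and $0<s<n$,
$$\sum_\mu\mu^{-s}\min\left\{1,\frac{\max\{\kappa,\mu/L\}}{\Theta}\right\}^n\les\min\left\{1,\left(\frac\kappa\Theta\right)^n+(L\Theta)^{-s}\right\}\les\min\left\{1,\frac\kappa\Theta\right\}^s.$$
This accounts for the second minimum. If $s=0$, this step is omitted.

It remains to bound
$${\cal I}'=\int\!\!\int e^{i\lambda(\psi-t)}\varphi(\lambda)b(z)g_1g_2\,dz\,d\lambda,$$
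where $|b|\le1$, $b$ is supported in ${\rm supp}\,\chi_B$, and the $g_j$ satisfy (5.3) for $i,|\alpha|\le1$. Inserting cut-offs, we may assume that the $g_j$ are compactly supported in $I\times B$. The bound $|{\cal I}'|\les A_1A_2$ is clear. For the other bound, let $\widehat g_j(q,z)$ be the Fourier transform in $\lambda$. Up to a constant factor,
$${\cal I}'=\int\!\!\int\!\!\int\widehat\varphi(t-q_1-q_2-\psi(z))\,b(z)\,\widehat g_1(q_1,z)\,\widehat g_2(q_2,z)\,dz\,dq_1dq_2.$$
By (5.2), the integral of $|\widehat\varphi(t'-\psi)|$ along any chord of $B$ parallel to the $z_1$-axis is $O(\Theta^{-1})$, uniformly in $t'$. Write $z=(z_1,\bar z)$. Then
$$|{\cal I}'|\les\Theta^{-1}\prod_{j=1,2}\int\|\widehat g_j(q,\cdot)\|_{L^2_{\bar z}L^\infty_{z_1}}dq.$$
We now use the two elementary inequalities
$$\|f\|_{L^2_{\bar z}L^\infty_{z_1}}\les\kappa_j^{1/2}\|f\|_{L^2}+\kappa_j^{-1/2}\|\partial_{z_1}f\|_{L^2},$$
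$$\int\|\widehat g(q,\cdot)\|_{L^2}dq\les\rho_j^{1/2}\|g\|_{L^2_{\lambda,z}}+\rho_j^{-1/2}\|\partial_\lambda g\|_{L^2_{\lambda,z}}.$$
They show that the $j$-th factor is $O((\rho_j\kappa_j)^{1/2}A_j)$.
\eproof

{\it Proof of Theorem 2.2.} Put $\Lambda=\ell_2+\rho\le2L$ and $\nu=m-s$. Thus $\nu=2$ if $n\ge5$, and $\nu=3/2$ if $n=4$. We have $\Theta\sim\vartheta_1w/\ell_1$, $\rho\le\tau_1\tau_2$ and $\ell_j/w\le\tau_j$. Therefore
$$\vartheta_2(r_2+\rho)\les\Lambda,\qquad\Lambda\min\{1,\kappa/\Theta\}\les\tau_1\tau_2/\vartheta_1,$$
$$\Theta^{-1}(\rho_1\rho_2\kappa_1\kappa_2)^{1/2}\sim(\vartheta_1w)^{-1}(\ell_1/\ell_2)^{1/2}(\rho_1\rho_2\tau_1\tau_2)^{1/2}.$$
Insert these bounds in (5.4) and use $\vartheta_1^{m-s-1}\le1$. We get $\la t\ra^m|{\cal I}(t)|\les\eps_LJ$, where
$$J=L^{-2}\Lambda^\nu\gamma_1\gamma_2\min\{J_1,J_2\},\qquad J_1=\frac{w}{\tau_1\tau_2},\qquad J_2=\left(\frac{\ell_1}{\ell_2}\right)^{1/2}\left(\frac{\rho_1\rho_2}{\tau_1\tau_2}\right)^{\nu-1/2}.$$
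We must show that the sum of $J$ over all balls and pieces is $O(1)$. Note that $J_2\le1$ and $1/\tau_j\le w/\ell_1$. Call $y_j$ {\it remote} if $|y_j|\ge L/16$.

Case 1. Neither point is remote. Then $w\sim L$ for all balls, so there are $O(1)$ of them. The bound $J\les\gamma_1\gamma_2$ is enough, by (4.3).

Case 2. Some remote point $y_j$ carries a piece other than $v^0$. Let $i$ be the other index. Since $\gamma_j=\rho_j/L\le\tau_j/L$, we have
$$J\les\gamma_i\min\left\{\frac{w^2}{L\ell_1},\frac{\rho_j}{L}\right\}\le\gamma_i\left(\frac{\rho_j}{L}\right)^{1/4}\left(\frac{w}{\ell_1}\right)^{3/2}\left(\frac{\ell_1}{L}\right)^{3/4}.$$

Case 3. There is a remote point $y_j$, and every remote point carries $v^0$. Again let $i$ be the other index. Either $\rho=1$, or $y_i$ is not remote and $\ell_2\sim L$. In both cases $\Lambda\sim\ell_2$. Moreover $\rho_j/\tau_j\le w/\ell_1$. If $n\ge5$, we use $J_2$. If $n=4$, we use $(J_1J_2)^{1/2}\le w^{1/2}(w/\ell_1)$ together with $L^{-2}\Lambda^\nu\les L^{-1/2}$. Either way,
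$$J\les\gamma_i\left(\frac{w}{\ell_1}\right)^{3/2}\left(\frac{\ell_1}{L}\right)^{1/2}.$$

In Cases 2 and 3 the sum over the pieces is therefore $O((w/\ell_1)^{3/2}(\ell_1/L)^{1/2})$. By (5.1), the sum over the balls is bounded by a constant times the dyadic sum
$$\sum_{\ell_0\le L}\ \sum_{w_0\le\ell_0}(w_0/\ell_0)^{1/2}(\ell_0/L)^{1/2}\les1.$$
\eproof

\section{Proof of Theorem 1.2}

We first pass from global estimates to localized ones. Suppose that $b$ is a function on $(0,+\infty)$ with $\|e^{it\sqrt G}b(\sqrt G)P_{ac}\|_{L^1\to L^\infty}\les|t|^{-m}$. Then, for $g$ in a bounded subset of $C_0^\infty(I)$,
$$\left\|e^{it\sqrt G}g(h\sqrt G)b(\sqrt G)\right\|_{L^1\to L^\infty}\les(h+|t|)^{-m}.\eqno{(6.1)}$$
Indeed, the moments of order $\le n$ of $e^{it\lambda/h}g(\lambda)$ are $O(\la t/h\ra^{-n})$. Subtract a smooth function of this size, supported in $[-2,-1]$, with the same moments. The resulting function $\widetilde g$ defines the same operator, and its Fourier transform vanishes to order $n$ at $0$. So Fourier inversion bounds the left-hand side of (6.1) by $\int|\widehat{\widetilde g}(\tau)||h\tau|^{-m}d\tau\les h^{-m}\la t/h\ra^{-m}$.\\

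{\it Proof of (a).} Fix $k<k'<m-2$, a small $\eta>0$, and $\zeta\in C_0^\infty((1,2))$ with $0\le\zeta\le1$ and $\zeta(3/2)=1$. Fix $\varphi\in C_0^\infty(I)$ with $\varphi(1)=1$. Put
$$V=\sum_{j\ge1}q_j,\qquad q_j(x)=\eta L_j^{-k'}\zeta(|x|)\cos(2L_j|x|).$$
The powers of two $L_j$ are chosen inductively, growing so fast that $\sum_jL_j^{-k'}\le1$ and $\sum_{i>j}L_i^{-k'}\le L_j^{-2-k'}$. Then $V\in C_0^k$.

Let $L=L_j$, $h=1/L$, $Y=V^h$ and $Y'=\sum_{i<j}q_i^h$. Both $Y$ and $Y'$ are supported in $E=\{L\le|z|\le2L\}$ and bounded by $\eta L^{-2}$. The function $u^0=R_0^+(\cdot,0)$ has norm $O(L^{1/2})$ in $L^2(E)$. By Lemma A.1, $R_0^+$ has norm $O(L)$ on $L^2(E)$. Hence $u=(1+R_0^+Y)^{-1}u^0$ and $u'=(1+R_0^+Y')^{-1}u^0$ differ from $u^0$ by $O(\eta L^{-1/2})$ in $L^2(E)$. The difference of the outgoing resolvents of $G_0+Y$ and $G_0+Y'$ at the point $(0,0)$ is therefore
$$-\int(Y-Y')uu'dz=-\int q_j^h(u^0)^2dz+O\left((\eta+L^{-1})\eta L^{-2-k'}\right),\eqno{(6.2)}$$
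uniformly in $\lambda\in I$.

With $r=|z|$ we have $r^{n-1}(u^0)^2=c_0\lambda^{n-3}e^{2i\lambda r}(1+O(r^{-1}))$, where $c_0\ne0$ and the remainder may be differentiated in $\lambda$. Thus, on $E$,
$$r^{n-1}\int e^{-it\lambda}\lambda\varphi(\lambda)(u^0)^2d\lambda=f(2r-t)+O\left(L^{-1}\la2r-t\ra^{-2}\right),$$
where $f(q)=c_0\int e^{i\lambda q}\lambda^{n-2}\varphi(\lambda)d\lambda$. For $t=3L$,
$$\int\zeta(r/L)\cos(2r)f(2r-t)\,dr=\frac\pi2c_0e^{-it}+O(L^{-1}).$$
For the incoming resolvents the phase is $-\lambda(2r+t)$, so the corresponding main term is negligible.

By (6.2) and Stone's formula, the continuous kernels of the operators $e^{-it\sqrt H}\varphi(\sqrt H)$ for $H=G_0+Y$ and $H=G_0+Y'$ differ at $(0,0)$ by at least $c\eta L^{-2-k'}$. This holds when $\eta$ is small and $L$ is large. Apply Theorem 2.1 to the smooth potential $\sum_{i<j}q_i$. It shows that the second kernel is at most $C_jL^{-m}$, with $C_j$ depending only on $L_1,\dots,L_{j-1}$. Since $2+k'<m$, we can choose $L_j$ so large that this is negligible. Undoing the scaling, we get
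$$\left\|e^{-3i\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}\ge c'h^{-(n-2-k')},\quad h=1/L_j.$$
On the other hand, (1.4) and (6.1) would bound this norm by $O(h^{-\frac{n+1}{2}-\epsilon})$. This is impossible if $\epsilon<m-2-k'$.
\eproof

{\it Proof of (b).} Let $u=\la x\ra^{-\beta}$ with a small $\beta>0$, and put $V=\Delta u/u$. Then $\partial^\alpha V=O(\beta\la x\ra^{-2-|\alpha|})$ for all $\alpha$, and $Gu=0$. By Hardy's inequality, $G\ge G_0/2$. So zero is neither an eigenvalue nor a resonance, and $P_{ac}=1$.

Suppose that (1.6) holds with some $\epsilon<2\beta$. By (6.1) at $t=0$, applied so as to bound $|\varphi|^2(h\sqrt G)$, we get for all $h$
$$\|\varphi(h\sqrt G)\|_{L^2\to L^\infty}\les h^{-n/2}\max\{h,h^{-1}\}^{\epsilon/2}.$$
For $R\ge1$ the function $f_R=u(x)\phi(|x|/R)$ satisfies $\|G^jf_R\|_2\les R^{n/2-\beta-2j}$, because $Gf_R$ is supported where $|x|\sim R$. Decomposing $f_R$ by a dyadic partition of unity in $\sqrt G$, we obtain
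$$1\le\|f_R\|_\infty\les R^{n/2-\beta}\sum_hh^{-n/2}\max\{h,h^{-1}\}^{\epsilon/2}\min\{1,(h/R)^{2n}\}\les R^{\epsilon/2-\beta}.$$
This is false for large $R$.
\eproof

\section*{Appendix A}

Here we prove the two auxiliary lemmas. The first is a variant of the Agmon--H\"ormander estimate \cite{AH}. As before, $d=|z-z'|$, $r=|z-y|$ and $r'=|z'-y|$.

Let $E,E'\subset\R^n$. Consider functions $b(z-z',r,r')$ such that, for all $(z,z')\in E\times E'$, the bounds $|\partial^\alpha b|\le C_\alpha d^{-|\alpha|}$ hold in the $d/10$-neighbourhood of the point $(z-z',r,r')$. A function on $E\times E'$ is {\it admissible} if it is a finite sum of such functions, each multiplied by a bounded function of $z$ and a bounded function of $z'$.\\

\noindent
{\bf Lemma A.1} {\it Let $E$ and $E'$ be contained in balls of radii $w>0$ and $w'\ge1$, with arbitrary centres. If $a$ satisfies (2.4) and $b$ is admissible, then the operator $L^2(E')\to L^2(E)$ with kernel $e^{i\lambda d}ab$ has norm $O((ww')^{1/2})$.}\\

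{\it Proof.} By Schur's test, the part $d\les1$ of the kernel contributes $O(\min\{1,w\})$. Consider a smooth dyadic part $d\sim D\ge1$, and cut $\R^n$ into cubes of side $cD$. Each cube interacts with $O(1)$ others, so it suffices to treat one pair of cubes. There $D^mab(z-z',r,r')$ is a smooth function of $(z,z',r,r')/D$ with bounded derivatives. Expand it in a Fourier series in these variables. Every exponential is the product of a unimodular function of $z$ and one of $z'$.

We are left with the kernel $D^{-m}e^{i\lambda|z-z'|}\beta((z-z')/D)$. After a rotation, $\beta$ is a cut-off near a point of the $z_1$-axis at distance $\sim1$ from the origin. For fixed $z_1-z_1'$ this is a convolution in $n-1=2m$ variables, and its multiplier is $O(1)$ by stationary phase. Hence the operator is bounded from $L^1_{z_1'}L^2$ to $L^\infty_{z_1}L^2$. By the Cauchy--Schwarz inequality in $z_1$ and $z_1'$, the part $d\sim D$ has norm
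$$O\left((\min\{w,D\}\min\{w',D\})^{1/2}\right).$$
Only $O(1)$ values $D\gg\max\{w,w'\}$ occur. The sum over the remaining values is $O((ww')^{1/2})$.
\eproof

The second lemma is a weighted form of Wiener's theorem, with the usual proof (compare \cite{BG}).\\

\noindent
{\bf Lemma A.2} {\it If $S=O_{\cal A}(1):L^1\to L^1$ and $1+S(\lambda)$ is invertible for every $\lambda\in I$, then $(1+S)^{-1}=O_{\cal A}(1)$.}\\

{\it Proof.} The statement is local, so fix $\lambda_0\in I$ and assume that $S$ has compact support. Put $\phi_\eta(\lambda)=\phi((\lambda-\lambda_0)/\eta)$ and
$$f=\phi_\eta\,(1+S(\lambda_0))^{-1}(S-S(\lambda_0)).$$
The Fourier transform of $\phi_\eta(S-S(\lambda_0))$ is a constant times
$$\int\left(\widehat\phi_\eta(t-t')-e^{i\lambda_0t'}\widehat\phi_\eta(t)\right)\widehat S(t')\,dt'.$$
By dominated convergence, $\int\|\widehat f(t)\|dt\to0$ as $\eta\to0$. Fix $\eta$ so that this integral is at most $1/2$. In a $k$-fold convolution evaluated at $t$, one of the variables has modulus at least $|t|/k$. Hence
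$$\la t\ra^m\|\widehat{f^k}(t)\|\le k^{m+1}2^{1-k}\sup_{t'}\la t'\ra^m\|\widehat f(t')\|.$$
So the series $\sum_k(-f)^k(1+S(\lambda_0))^{-1}$, which equals $(1+S)^{-1}$ near $\lambda_0$, is $O_{\cal A}(1)$.
\eproof

\end{document}
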